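# Classical and Quantum $C_n$ Billiards: Generic Islands and Level Clustering in Singlets and Doublets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Triangles whose corners are rounded by two circular or elliptical arcs are a standard test of spectral statistics under threefold symmetry. Numerical work finds chaotic and mixed members of this family, and fits their singlet and doublet spacings with GOE, GUE and Berry–Robnik–Brody (BRB) laws. We give rigorous results for these billiards and their $n$-fold analogues. For every corner satisfying an explicit generic condition, KAM islands exist for an open and dense set of side lengths. We then show that islands moved by the symmetries force near-degeneracies, in a proportion bounded below by their entire phase-space volume, whatever the dynamics inside them. Consequently, for an open and dense set of parameters, every high-energy limit of the singlet or doublet spacing distribution has an atom at zero. None of the proposed laws can therefore be the limit. Moreover, singlets and doublets share a positive fraction of their levels, up to errors $E^{-\sigma}$ for any $\sigma<1/2$.

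## I. Introduction

A billiard is the motion of a free particle in a plane domain $\Omega$, with specular reflections at the wall. The shape of the wall decides whether the motion is integrable, ergodic or mixed. The quantum levels are the eigenvalues of

$$-\nabla^2u=Eu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .\tag{1}$$

Their nearest neighbor spacing distribution $p(s)$ is expected to be Poissonian for integrable motion [1] and to follow random matrix theory for chaotic motion [2]. For mixed systems, Berry and Robnik [3] superposed independent regular and chaotic sequences. The BRB law [4] adds a parameter for localization.

Leyvraz, Schmit and Seligman (LSS) [5] observed that threefold symmetry splits the spectrum into singlets and doublets. For chaotic motion the singlets should follow the GOE and the doublets the GUE. Their example was an equilateral triangle with each corner rounded by two circular arcs.

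Araújo Lima and do Carmo [6] replaced the circles by ellipses, obtaining the Elliptical-$C_3$ Billiards (E-$C_3$B). They computed the chaotic fraction $\rho_{\rm c}$ of phase space, and found $\rho_{\rm c}=1$ in some parameter regions and $\rho_{\rm c}<1$ in others. They fitted the singlets with the BRB law and the doublets with its GUE analogue [7]. They left open the high-energy form of $p(s)$ and the relation between the two spectra. Recent studies of $C_n$ billiards [8,9] are also numerical. For correlations between symmetry classes, see [10].

The mechanisms used below have a history. Shnirelman and Lazutkin showed that time-reversed pairs of invariant tori produce almost double eigenvalues [11]. The resulting peak of $p(s)$ is studied in [12]. Bohigas, Tomsovic and Ullmo [13] used quasi-degeneracies between symmetry classes to identify regular levels. The rigorous quasimode constructions in [11,14] account for states on KAM tori. Regions enclosed by tori are discussed in [15], and the special case of constant-width billiards in [16]. On the classical side, a curvature jump destroys the caustics near the wall [17] and produces symbolic dynamics of sliding orbits in circular polygons [18]. Arcs that are not absolutely focusing can carry elliptic orbits at arbitrarily large separations [19].

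Here we prove three results.

- Islands exist for an open and dense set of side lengths, even when the arcs are circular (Theorem 1).
- Islands impose a selection rule on the symmetry-resolved spectra. It counts their whole volume, including any chaotic layers inside them (Theorem 2).
- For generic members of the family, neither singlets nor doublets have a limiting spacing density, and the two spectra have a common part of positive density (Theorem 3).

Section II treats the classical dynamics and Sec. III the spectra.

## II. The Rounded Polygon Families and Classical Dynamics

Fix $n\ge3$ and put $\bar\psi=2\pi/n$. A *corner* is a $C^1$ convex curve made of two arcs of ellipses, with circles allowed. The angle $\psi$ of the outer normal runs over $[0,\psi_*]$ on the first arc and over $[\psi_*,\bar\psi]$ on the second. The table $\Omega_L$ is bounded by $n$ rotated copies of the corner, joined tangentially by segments of length $L>0$. It is a regular $n$-gon with rounded corners, whose side is $L$ plus a constant.

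Let $R_i(\psi)$ be the radius of curvature of the $i$th ellipse, and set

$$w_i=R_i^{1/3},\qquad r_i=R_i(\psi_*),\qquad \Lambda_1=\int_0^{\psi_*}w_1,\qquad \Lambda_2=\int_{\psi_*}^{\bar\psi}w_2 .$$

Our only hypothesis on the corner is

$$r_1\ne r_2,\qquad \omega:=\Big(\frac{r_2}{r_1}\Big)^{1/6}\frac{\Lambda_2}{\Lambda_1}\notin\{\tfrac12,1,2\}.\tag{H}$$

For circular arcs, $\omega=\sqrt{r_2/r_1}\,(\bar\psi-\psi_*)/\psi_*$. With the LSS ratio 2 between the radii, this is irrational whenever $\psi_*/\pi$ is rational.

Call a trajectory *regular* if it meets the wall only transversally and at smooth points. Let $D$ be a smooth closed disc in the collision space whose trajectories are regular. Suppose that an iterate $\kappa$ of the billiard map is the first return to $D$ and maps $D$ onto itself. Suppose also that $\kappa|_{\partial D}$ is smoothly conjugate to a Diophantine rotation. The union of the unit-speed trajectories through $D$ is then called an *island*. It is *free* if its $2n$ images under rotations and time reversal are pairwise disjoint.

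**Theorem 1.** *Fix a corner satisfying (H). For an open and dense set of $L>0$, the billiard in $\Omega_L$ has an elliptic periodic orbit surrounded by a free island. In particular, it is not ergodic. The property persists under small changes of the corner. For a residual set of $L$ there are infinitely many such orbits.*

The orbits slide once around the table, staying much closer to the wall in one corner than in the others.

### A. Sliding along an ellipse

Write $\mathbf e(\psi)=(\cos\psi,\sin\psi)$. The line $(\psi,z)$ is $\{x:x\cdot\mathbf e(\psi)=z\}$, oriented along $\mathbf e'(\psi)$. Reflections preserve $dz\wedge d\psi$. The *depth* of a line in an ellipse with support function $q$ is $y=q(\psi)-z$.

**Lemma 1.** *Let $(\psi,\psi')$ range over a compact subset of $\{\psi<\psi'\}$. For large $k$, there is a unique nearly tangent trajectory in the ellipse that passes from a line of angle $\psi$ to a line of angle $\psi'$ in $k$ reflections. With $w=R^{1/3}$, its first and last depths are analytic in $(\psi,\psi')$ and satisfy*

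$$y=\frac{w(\psi)}{8k^2}\Big(\int_\psi^{\psi'}\!w\Big)^2+O(k^{-4}),\qquad y'=\frac{w(\psi')}{8k^2}\Big(\int_\psi^{\psi'}\!w\Big)^2+O(k^{-4}).\tag{2}$$

*The error bounds also hold for all derivatives in $\psi,\psi'$.*

*Proof.* Take $q^2=a^2\cos^2\psi+b^2\sin^2\psi$, so that $w=(ab)^{2/3}/q$. The confocal parameter $\lambda=q^2-z^2$ is conserved. With $t=\int_0^\psi(q^2-\lambda)^{-1/2}$, the area form is $-\frac12d\lambda\wedge dt$. Hence a reflection is a shift $t\mapsto t+\delta(\lambda)$.

A reflection at the vertex $(a,0)$ takes $\psi=-\theta$ to $\psi=\theta$, where $\lambda=b^2\sin^2\theta$. Thus

$$\delta(\lambda)=\frac{2\sqrt\lambda}{ab}\,(1+O(\lambda)),$$

and the last factor is analytic in $\lambda$. The required trajectory solves $k\delta(\lambda)=\int_\psi^{\psi'}(q^2-\lambda)^{-1/2}$. After squaring, the implicit function theorem gives $\lambda$ as an analytic function of $(\psi,\psi',k^{-2})$, with

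$$\lambda=\frac{a^2b^2}{4k^2}\Big(\int_\psi^{\psi'}\frac1q\Big)^2+O(k^{-4}).$$

Finally, $y=\lambda/(2q)+O(\lambda^2)$. ∎

### B. Islands born at a fold

Consider $N$ equations in $N$ unknowns and a parameter $L$. A solution is a *fold* if the full differential has rank $N$ there and $L$ has a nondegenerate critical point on the solution curve. Folds of periodic orbits are classical [20]. We include the computation of the twist.

**Lemma 2.** *Let $F_L$ be an analytic family of area-preserving plane maps whose fixed point equation has a fold at $L_*$. For all $L$ near $L_*$ on one side, $F_L$ has an elliptic fixed point near the fold, with no resonance of order at most four and with nonzero first Birkhoff coefficient.*

*Proof.* At the fold, $DF$ has eigenvalue 1. The rank condition gives $DF\neq\mathrm{Id}$, so $DF$ is a Jordan block. In suitable linear coordinates $F_L$ therefore has a generating function $S(x,x';L)$ with $S_{12}\ne0$.

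Fixed points solve $f(x,L):=S_1(x,x;L)+S_2(x,x;L)=0$. The fold conditions read $f_x=0$, $f_L\neq0$ and $f_{xx}\ne0$. The trace at a fixed point is $2-f_x/S_{12}$, and $f_x$ has opposite signs on the two branches. So one branch is elliptic, with a rotation angle $\alpha>0$ that tends to zero at the fold.

Center $x$ at this point. The orbit equation $S_2(x_{k-1},x_k)+S_1(x_k,x_{k+1})=0$ becomes

$$x_{k+1}-2x_k\cos\alpha+x_{k-1}=N_2(x_{k-1},x_k,x_{k+1})+\cdots .$$

All coefficients are bounded. The quadratic form $N_2$ satisfies $N_2(1,1,1)\to\beta\neq0$, where $\beta$ is the value of $-f_{xx}/(2S_{12})$ at the fold.

Insert the Birkhoff normal form $\zeta\mapsto e^{i(\alpha+\tau|\zeta|^2)}\zeta+O(|\zeta|^4)$, with

$$x=\zeta+\bar\zeta+c_0|\zeta|^2+c_2\zeta^2+\bar c_2\bar\zeta^2+\cdots .$$

The quadratic terms give $c_0=(2\beta+o(1))/\alpha^2$ and $c_2=-(\beta+o(1))/(3\alpha^2)$. The coefficient of $\zeta|\zeta|^2$ gives

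$$-2\tau\sin\alpha=2\beta(c_0+c_2)+o(\alpha^{-2}).$$

Hence $\tau=-(\frac53\beta^2+o(1))\alpha^{-3}\ne0$. ∎

By Moser's theorem [21], such a fixed point is encircled by arbitrarily small analytic invariant curves, on which the map is analytically conjugate to a Diophantine rotation.

### C. Proof of Theorem 1

Fix $L_0>0$. We construct folds at lengths converging to $L_0$.

*The equations.* Number the corners by $j\in\mathbb Z_n$. We seek an orbit with $k_{j1}$ and $k_{j2}$ collisions on the two arcs of corner $j$, and none on the segments. Let $u_j$ be the angle, relative to the segment preceding corner $j$, of the line that enters this corner. Let $v_j$ be the angle, relative to the tangent at the junction, of the line that passes from its first arc to its second. By Lemma 1 these $2n$ angles determine all depths.

Let $Z$ be an endpoint of an arc, with radius of curvature $R$ there. The *gap* of a line at $Z$ is $g=Z\cdot\mathbf e(\psi)-z$. If the line makes an angle $u$ with the tangent at $Z$, then

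$$g=y-\tfrac12Ru^2+O(u^3),\tag{3}$$

where $g-y$ depends only on $u$. The $2n$ passages fit together exactly when

$$g^{\rm in}_j-g^{\rm out}_{j-1}=L\sin u_j,\qquad y_{j2}-y'_{j1}=\tfrac12(r_2-r_1)v_j^2+O(v_j^3).\tag{4}$$

Here $g_j^{\rm in}$ and $g_j^{\rm out}$ are the gaps at the two ends of corner $j$. The depths $y_{ji}$ and $y'_{ji}$ are the first and last ones on its $i$th arc. The second equation says that the two gaps at the junction agree.

A small solution of (4) is a true billiard orbit if all gaps are positive. Indeed, the lines of one passage cut consecutive short arcs from the full ellipse. Positivity places the two endpoints of the wall arc inside the first and last of these. All collisions therefore lie strictly inside the wall arc. Each line then enters the convex table at one collision and leaves it at the next.

*The integers.* There are a number $\mu\in(-\omega/2,1/2)$, $\mu\ne0$, and integers $K,K'\to\infty$ such that

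$$K'-\omega K\to\mu .$$

If $\omega$ is irrational, take $\mu=1/4$. If $\omega=p_0/q_0$ in lowest terms, every multiple of $1/q_0$ is attained infinitely often. Take $\mu=1/q_0$ if $q_0\ge3$. Otherwise (H) gives $p_0\ge3$, and we take $\mu=-1/q_0$. In all cases we can write

$$\mu=\mu_2-\omega\mu_1,\qquad 0<\mu_1,\mu_2<\tfrac12 .$$

Put $\epsilon=K^{-1/2}$, $k_{01}=K$ and $k_{02}=K'$. For $j\ne0$, take numbers $G_j>0$ and set $Y_{ji}=G_j(1+r_i/2)$. Choose integers $k_{ji}$ with

$$\frac{r_i^{1/3}\Lambda_i^2}{8(\epsilon k_{ji})^2}\to Y_{ji}.$$

By (2), the entry and exit depths of corner $j\neq0$ are asymptotic to $\epsilon^2X_j$ and $\epsilon^2X_j'$, where

$$X_j=Y_{j1}\frac{w_1(0)}{w_1(\psi_*)},\qquad X_j'=Y_{j2}\frac{w_2(\bar\psi)}{w_2(\psi_*)} .$$

Set $X_0=X_0'=0$. Since $n\ge3$, we may choose $G_1$ and $G_{n-1}$ independently. We fix them by

$$X'_{n-1}=\frac{L_0\mu_1\Lambda_1}{w_1(0)},\qquad X_1=\frac{L_0\mu_2\Lambda_2}{\omega\,w_2(\bar\psi)} .\tag{5}$$

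Any remaining $G_j$ are arbitrary.

*The limit.* Rescale by $u_j=\epsilon^2U_j$ for all $j$, by $v_j=\epsilon V_j$ for $j\ne0$, and by $v_0=\epsilon^3V_0$. With $Y_0=r_1^{1/3}\Lambda_1^2/8$, Eq. (2) and the definition of $\omega$ give

$$y'_{01}=\epsilon^4Y_0\Big[1-2\epsilon^2\frac{w_1(0)U_0}{\Lambda_1}+o(\epsilon^2)\Big],$$

$$y_{02}=\epsilon^4Y_0\Big[1+2\epsilon^2\Big(\frac{w_2(\bar\psi)U_1}{\Lambda_2}-\frac\mu\omega\Big)+o(\epsilon^2)\Big].$$

Divide the junction equation of corner 0 by $\epsilon^6$, and all other equations in (4) by $\epsilon^2$. The system then converges, with all derivatives on compact sets, to

$$LU_j=X_j-X'_{j-1},\qquad V_j^2=G_j\quad(j\neq0),$$

$$\tfrac12(r_2-r_1)V_0^2=2Y_0\Big[\frac{w_1(0)U_0}{\Lambda_1}+\frac{w_2(\bar\psi)U_1}{\Lambda_2}-\frac\mu\omega\Big].$$

The first two groups have the nondegenerate solution $U_j=(X_j-X'_{j-1})/L$, $V_j=\sqrt{G_j}$. By (5), the last equation reduces to

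$$\tfrac12(r_2-r_1)V_0^2=\frac{2Y_0\mu}{\omega}\Big(\frac{L_0}L-1\Big).\tag{6}$$

Since $r_1\neq r_2$ and $\mu\ne0$, this has a fold at $V_0=0$, $L=L_0$. By the implicit function theorem, the solution curves of (4), parametrized by $V_0$, converge in $C^2$ to that of the limit system. So (4) has a fold at some $L_K\to L_0$.

At this fold all gaps are positive. By (3), the three gaps of corner $j\ne0$ are asymptotic to $\epsilon^2X_j$, $\epsilon^2G_j$ and $\epsilon^2X_j'$. Those of corner 0 are asymptotic to

$$\epsilon^4\frac{w_1(0)\Lambda_1^2}8(1-4\mu_1^2),\qquad \epsilon^4Y_0,\qquad \epsilon^4\frac{w_2(\bar\psi)\Lambda_2^2}{8\omega^2}(1-4\mu_2^2).$$

*Conclusion.* Let $F_L$ be the composition of the $2n$ passages, acting on lines. Consider the system in which all $2n$ connecting lines are unknown. Eliminating the depths by Lemma 1 gives (4). Eliminating all lines but one gives the fixed point equation of $F_L$. Both eliminations only substitute equations of graphs, so they preserve the solution curve and the rank condition.

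Lemma 2 thus gives elliptic orbits with twist at lengths arbitrarily close to $L_0$, and Moser's theorem gives islands around them.

Such an orbit runs counterclockwise, and corner 0 carries more of its collisions than any other corner. Its $2n$ images are therefore distinct periodic orbits, and a small enough island around it is free.

Ellipticity, nonresonance and twist are open conditions in $L$ and in the corner. The period tends to infinity with $K$, so the lengths having such an orbit of period greater than any given number form an open dense set. Intersecting these sets gives the residual statement. ∎

## III. Quantization and Eigenvalue Short Correlations

Let $\Omega$ now be any bounded Lipschitz domain with piecewise smooth boundary, invariant under the rotation by $2\pi/n$. Let $H$ be the operator in (1). We write $\mathcal R$ for the rotation, acting on functions or on phase space, and $\Theta$ for time reversal.

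The *sector* $\mathcal H_m$, $m\in\mathbb Z_n$, is the eigenspace $\mathcal R=e^{2\pi im/n}$. Complex conjugation exchanges $\mathcal H_m$ and $\mathcal H_{-m}$. For $n=3$, the singlets are the levels of $\mathcal H_0$, and each doublet is counted *once*, in $\mathcal H_1$.

Let $N_m(I)$ count the levels of $\mathcal H_m$ in an interval $I$, with multiplicity. Weyl's law in each sector reads

$$N_m((0,E])\sim N(E):=\frac{|\Omega|E}{4\pi n}.$$

Let $d$ divide $n$, and let $\mathcal U$ be a finite disjoint union of islands, invariant under $\mathcal R^{n/d}$. We say that $\mathcal U$ has *type $d$* if the sets $\mathcal R^j\mathcal U$ and $\Theta\mathcal R^j\mathcal U$, $0\le j<n/d$, are pairwise disjoint. A free island has type 1. Let $\rho$ be the fraction of Liouville measure occupied by these $2n/d$ sets together.

**Theorem 2.** *Let $\mathcal U$ have type $d$, and fix $0<\sigma<1/2$ and $\varepsilon>0$. For every large $E$ there are disjoint intervals $I\subset(0,E]$ of length $E^{-\sigma}$, and integers $\nu_c(I)\ge0$ indexed by $c\in\mathbb Z_d$, such that*

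$$N_m(I)\ge\nu_m(I)+\nu_{-m}(I)\quad\text{for all }m\text{ and }I,\tag{7}$$

$$\sum_I\nu_c(I)\ge\Big(\frac\rho2-\varepsilon\Big)N(E)\quad\text{for all }c.\tag{8}$$

*The indices of $\nu$ are read modulo $d$.*

The proof uses the boundary torus of each island as a barrier. From it we build an operator that selects $\mathcal U$ and commutes with $H$ to better than the mean level spacing.

### A. An almost conserved operator

Put $h=E^{-1/2}$, $P=h^2H/2$ and $U(t)=e^{-itP/h}$. Let $\Phi^t$ be the billiard flow with velocity $\xi$, and let $X$ be its generator. We use the standard semiclassical calculus [22].

For a symbol $b$ compactly supported over the open set $\Omega$, let $\mathrm{Op}(b)$ be its Weyl quantization, multiplied on both sides by a function in $C_c^\infty(\Omega)$ equal to 1 near the projection of the support. Since $P$ has a quadratic symbol,

$$\tfrac ih[P,\mathrm{Op}(b)]=\mathrm{Op}(Xb)+O(h^\infty).\tag{9}$$

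All supports below lie in fixed compact sets. Remainders in the calculus and in stationary phase involve finitely many derivatives of the symbols. We therefore fix one sufficiently large integer $J$ and write $|b|$ for the $C^J$ norm. Operator errors are in the $L^2$ operator norm.

The usual Egorov error $O(h)$ is too large for our purpose. We need the following version, for reflections, of the improved Egorov property [23].

**Lemma 3.** *Suppose that the trajectories from $\operatorname{supp}b\subset\{\xi\neq0\}$ are regular between times $0$ and $t$, and end over the open set $\Omega$. Then*

$$U(t)\mathrm{Op}(b)U(-t)=\mathrm{Op}(b\circ\Phi^{-t})+O(h^2|b|).$$

*Proof.* Split $b$ into pieces of small support and subdivide the time. Free flights are covered by (9) and Duhamel's formula. It remains to treat one reflection in a short time $t>0$, inside a small ball around the collision point.

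We use the usual reflected parametrix [24]. In the ball, let $\varphi(x,\eta)$ solve $|\nabla_x\varphi|=|\eta|$. On the wall, require $\varphi=x\cdot\eta$, with $\nabla_x\varphi$ the mirror image of $\eta$. Let $\alpha\sim\alpha_0+h\alpha_1+\cdots$ solve the transport equations, with $\alpha=1$ on the wall. Then

$$\big(e^{ix\cdot\eta/h}-\alpha e^{i\varphi/h}\big)e^{-it|\eta|^2/2h}$$

vanishes on the wall and solves the Schrödinger equation up to $O(h^\infty)$.

Take a cutoff symbol $c$ equal to 1 near $\operatorname{supp}b$. Superpose these waves with the Fourier transform of a function in the range of $\mathrm{Op}(c)$. By nonstationary phase, the result is negligible near the edge of the ball. In $\Omega$, the reflected term is negligible at time 0 and the incident term at time $t$. Duhamel's formula gives $U(t)\mathrm{Op}(c)=F\,\mathrm{Op}(c)+O(h^\infty)$, where

$$Ff=-(2\pi h)^{-2}\int e^{iS/h}\alpha\,\hat f(\eta)\,d\eta,\qquad S=\varphi-\tfrac t2|\eta|^2,$$

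and $\alpha$ is cut off away from the relevant rays. Here $\Phi^t(\partial_\eta S,\eta)=(x,\partial_xS)$.

Both $\alpha_0^2$ and $|\det S_{x\eta}|$ solve the continuity equation $\operatorname{div}_x(\,\cdot\,\nabla_x\varphi)=0$. Both equal 1 on the wall. Hence

$$\alpha_0^2=|\det S_{x\eta}|.\tag{10}$$

Put $b'=b\circ\Phi^{-t}$. By stationary phase, $\mathrm{Op}(b')F$ and $F\,\mathrm{Op}(b)$ have the same form as $F$. Up to $O(h^2|b|)$, their amplitudes are

$$b'\alpha+\tfrac hi\big(V\cdot\partial_x+\tfrac12\operatorname{div}_xV\big)\alpha_0,\qquad b\alpha+\tfrac hi\big(W\cdot\partial_\eta+\tfrac12\operatorname{div}_\eta W\big)\alpha_0 .$$

Here $b'$ and $V=\partial_\xi b'$ are evaluated at $(x,\partial_xS)$, while $b$ and $W=\partial_xb$ are evaluated at $(\partial_\eta S,\eta)$.

The leading terms agree. The field $Z=(V,-W)$ is the Hamiltonian field of $b$ in the coordinates $(x,\eta)$. It preserves the Liouville measure $|\det S_{x\eta}|\,dx\,d\eta$. By (10), $Z\alpha_0+\frac12(\operatorname{div}Z)\alpha_0=0$, so the terms of order $h$ agree too. Thus $\mathrm{Op}(b')F=F\,\mathrm{Op}(b)+O(h^2|b|)$.

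The same parametrix, run backward, gives $\mathrm{Op}(b')U(t)(1-\mathrm{Op}(c))=O(h^\infty)$. Combining these identities yields $\mathrm{Op}(b')U(t)=U(t)\mathrm{Op}(b)+O(h^2|b|)$. ∎

We next quantize functions whose support reaches the wall. Fix a compact interval of positive speeds. Let $\mathcal M$ be the set of $(x,\xi)$ with such a speed and with $(x,\xi/|\xi|)$ in one of the images of $\mathcal U$. Identify incoming and outgoing vectors at the wall. A neighborhood of $\mathcal M$ then becomes a smooth manifold, with charts given by flowing away from the wall, and the flow on it is smooth.

Choose a finite smooth partition of unity $\{\phi_l\}$ near $\mathcal M$. Make it so fine that any two supports are carried over the open set $\Omega$ by a common time. This is possible by compactness, since it holds for any two points. Pick $t_l$ with $\Phi^{-t_l}(\operatorname{supp}\phi_l)$ over $\Omega$. For real $a$ supported in $\mathcal M$, define

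$$Q(a)=\sum_lU(t_l)\,\mathrm{Op}\big((\phi_la)\circ\Phi^{t_l}\big)\,U(-t_l).$$

This operator is self-adjoint, maps into the domain of $H$, and has norm $O(|a|)$.

**Lemma 4.**

1. *If $a\circ\Phi^t$ is supported over the open set $\Omega$, then $Q(a)=U(t)\mathrm{Op}(a\circ\Phi^t)U(-t)+O(h^2|a|)$.*
2. *$\frac ih[P,Q(a)]=Q(Xa)+O(h^2|a|)$.*
3. *$Q(a)Q(a')=Q(aa')+O(h|a||a'|)$.*
4. *Conjugating $Q(a)$ by $\mathcal R$, or by complex conjugation, gives $Q$ of the rotated or time-reversed symbol, up to $O(h^2|a|)$.*

*Proof.* For 1, apply Lemma 3 with time $t_l-t$ to the $l$th term.

For 2, use (9) in each term. By 1, the $l$th term becomes $Q(X(\phi_la))+O(h^2|a|)$, and these symbols add up to $Xa$.

For 3, apply 1 to $\phi_la$ and $\phi_{l'}a'$ with a common time. Use the product rule for $\mathrm{Op}$, apply 1 again, and sum.

For 4, the conjugated operator is given by the same construction with another partition and other times. By 1, applied to each piece, this changes the result by $O(h^2|a|)$. ∎

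**Lemma 5.** *Fix an integer $M>J+1$. For small $\delta>0$ there are real smooth functions $a_\delta$ on the unit energy shell, supported in $\mathcal U$ and invariant under $\mathcal R^{n/d}$, with*

$$|a_\delta|=O(\delta^{-J}),\qquad |Xa_\delta|=O(\delta^{M-1-J}).$$

*On any compact subset of the interior of $\mathcal U$, $a_\delta=1$ for small $\delta$.*

*Proof.* Consider one island. Near $\partial D$, choose coordinates $(\theta,y)$ such that $D=\{y\le0\}$ and $\kappa(\theta,0)=(\theta+\vartheta,0)$, and such that the area form equals $d\theta\wedge dy$ along $y=0$. Area preservation gives $y\circ\kappa=y+O(y^2)$.

Suppose that $y\circ\kappa=y+g(\theta)y^k+O(y^{k+1})$ with $k\ge2$. The regions bounded by $\{y=s\}$ and $\{y\circ\kappa=s\}$ have equal areas. At order $s^k$ this gives $\oint g\,d\theta=0$. Since $\vartheta$ is Diophantine, the equation $f(\theta+\vartheta)-f(\theta)=-g(\theta)$ has a smooth solution. Replacing $y$ by $y+f(\theta)y^k$ raises $k$ by one. After finitely many steps, $y\circ\kappa-y=O(y^M)$.

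Take a smooth $\phi$ equal to 1 on $(-\infty,-2]$ and to 0 on $[-1,\infty)$. Put $\chi_\delta=\phi(y/\delta)$, extended by 1 over the rest of $D$. Then $\chi_\delta\circ\kappa-\chi_\delta$ is supported where $y=O(\delta)$, and its $C^J$ norm is $O(\delta^{M-1-J})$.

Let $T(z)$ be the return time of $z\in D$. Let $\gamma$ be smooth, equal to 0 near 0 and to 1 near 1. For $0\le s\le T(z)$, define

$$a_\delta(\Phi^sz)=\chi_\delta(z)+\gamma\big(s/T(z)\big)\big[\chi_\delta(\kappa z)-\chi_\delta(z)\big].$$

This is smooth and satisfies the bounds. Sum over the islands of $\mathcal U$ and average over the powers of $\mathcal R^{n/d}$. ∎

### B. Proof of Theorem 2

Fix a small $\tau>0$. Below, $C$ does not depend on $\tau$, and $o(\cdot)$ refers to $E\to\infty$ at fixed $\tau$.

*Two operators.* Choose a smooth $b$, independent of $h$, with $0\le b\le1$. Take it compactly supported in the set where $x\in\Omega$, $0<|\xi|<1$, and $(x,\xi/|\xi|)$ is interior to $\mathcal U$. Since $\mathcal U$ occupies the fraction $\rho d/(2n)$, we can arrange

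$$\int b^2\ge(1-\tau)\,\pi|\Omega|\,\frac{\rho d}{2n}.\tag{11}$$

Put $B=\mathrm{Op}(b)$, so that $\|B\|\le1+o(1)$.

Choose $\beta>0$ with $J\beta<\min(\frac12,1-2\sigma)$, and then $M$ with $(M-1-J)\beta\ge2$. Take $\delta=h^\beta$ in Lemma 5. Extend $a_\delta$ homogeneously, and multiply it by a cutoff in $|\xi|$ equal to 1 on $\operatorname{supp}b$. Call the result $a$, and put $A=Q(a)$. Let $\bar A$ be the complex conjugate operator.

Since $H=2h^{-2}P$, Lemmas 4 and 5 give

$$\|[H,A]\|=O(h^{1-J\beta})=o(\ell),\qquad \ell:=E^{-\sigma}.\tag{12}$$

We also have $h|a|^2\to0$ and $ba=b$, and the images of $\mathcal U$ are disjoint. Lemma 4 therefore gives

$$B=BA+o(1),\qquad A\mathcal R^j\bar A=o(1),\qquad A\mathcal R^jA=\begin{cases}A^2\mathcal R^j+o(1),&(n/d)\mid j,\\ o(1),&\text{otherwise.}\end{cases}\tag{13}$$

*Counting states in the islands.* Let $\Pi^{(c)}$ project onto the sum of the sectors with $m\equiv c\pmod d$. It is an average of $d$ rotations, weighted by characters. A nontrivial rotation fixes no $\xi\ne0$, so $\operatorname{tr}(\mathcal R^jB^2)=O(h^\infty)$ for $\mathcal R^j\neq1$, by nonstationary phase. With (11), this gives

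$$\operatorname{tr}(\Pi^{(c)}B^2)=\frac{\int b^2+o(1)}{d\,(2\pi h)^2}\ge\Big(\frac\rho2-C\tau\Big)N(E).\tag{14}$$

Levels above $E$ contribute $o(E)$ to this trace. Indeed, for an orthonormal eigenbasis $u_j$ and every fixed $k$,

$$\sum_{E_j>E}\|Bu_j\|^2\le\|B(-h^2\nabla^2)^k\|_{\rm HS}^2=(2\pi h)^{-2}\Big(\int b^2|\xi|^{4k}+o(1)\Big),$$

and the integral tends to zero as $k\to\infty$.

Tile the line with intervals of length $\ell$, and keep those contained in $(0,E]$. Obtain $I'$ from $I$ by removing a length $\tau\ell$ at each end. Averaging over the position of the tiling, we can arrange that at most $C\tau N(E)$ levels of $H$ in $(0,E]$ lie outside all the $I'$.

Write $1_I$ for the spectral projection of $H$. Compress $B^2$ to the range of $\Pi^{(c)}1_{I'}$. Let $\mathcal V_c(I)$ be the span of the eigenvectors of this compression with eigenvalue at least $\tau$, and set $\nu_c(I)=\dim\mathcal V_c(I)$.

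By (14) and the last two estimates, the traces of these compressions sum to at least $(\rho/2-C\tau)N(E)$. Eigenvalues below $\tau$ contribute at most $C\tau N(E)$, and each other eigenvalue is at most $1+o(1)$. This proves (8) when $\tau$ is small enough.

*Copying the states into each sector.* Fix $m$ and $I$. For $v\in\mathcal V_m(I)$ and $v'\in\mathcal V_{-m}(I)$ with $\|v\|^2+\|v'\|^2=1$, define

$$w=\frac1n\sum_{j=0}^{n-1}e^{-2\pi imj/n}\,\mathcal R^j\big(Av+\overline{Av'}\big)\in\mathcal H_m .$$

Both $v$ and $\overline{v'}$ are eigenvectors of $\mathcal R^{n/d}$ with eigenvalue $e^{2\pi im/d}$. Expanding $\|w\|^2$ with (13) gives

$$\|w\|^2=\frac dn\big(\|Av\|^2+\|Av'\|^2\big)+o(1)\ge\frac{\tau d}{2n}.\tag{15}$$

The inequality uses $\|Bv\|^2\ge\tau\|v\|^2$, the same bound for $v'$, and $B=BA+o(1)$.

It remains to localize $w$ in energy. Let $E_I$ be the center of $I$, and put $Y=(1-1_I)A1_{I'}$. Then

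$$(H-E_I)Y=Y(H-E_I)1_{I'}+(1-1_I)[H,A]1_{I'} .$$

Taking norms gives $\frac\ell2\|Y\|\le(\frac\ell2-\tau\ell)\|Y\|+\|[H,A]\|$. By (12), $\|Y\|=o(1)$. Rotations and complex conjugation commute with $1_I$, so $\|(1-1_I)w\|=o(1)$.

All these bounds are uniform in $I$, $v$ and $v'$. By (15), $1_Iw\neq0$ for large $E$. The linear map $(v,\overline{v'})\mapsto1_Iw$ is thus an injection of $\mathcal V_m(I)\oplus\overline{\mathcal V_{-m}(I)}$ into $1_I\mathcal H_m$. This proves (7). ∎

### C. The Singlets Case

Let $W_m(s;E)$ be the fraction of unfolded spacings of $\mathcal H_m$, below the energy $E$, that do not exceed $s$.

For singlets, (7) reads $N_0(I)\ge2\nu_0(I)$. An interval containing $2\nu\ge2$ levels contains at least $2\nu-1\ge\nu$ spacings, each at most $E^{-\sigma}$. The mean spacing tends to a positive constant. Hence (8) gives

$$\liminf_{E\to\infty}W_0(s;E)\ge\frac\rho2\qquad\text{for every }s>0 .\tag{16}$$

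This holds for islands of every type. Each weak limit of the singlet spacing distribution has an atom of mass at least $\rho/2$ at zero.

### D. The Doublets Case

For the other sectors the type matters.

**Corollary (selection rule).** *Let $\mathcal U$ have type $d$, and let $0<\sigma<1/2$.*

*(a) If $2m\equiv0\pmod d$, then (16) holds for $W_m$.*

*(b) If $m\equiv m'\pmod d$, then at least $(\rho-o(1))N(E)$ levels of $\mathcal H_m$ below $E$ can be matched one-to-one with levels of $\mathcal H_{m'}$, each within $E^{-\sigma}$.*

*Proof.* In (a), $\nu_m=\nu_{-m}$, and the singlet argument applies. In (b), both sectors have at least $\nu_m(I)+\nu_{-m}(I)$ levels in each $I$. Sum over $I$ and use (8). ∎

For $n=3$, an island of type 3 forces clustering of singlets. A free island also forces clustering of doublets, together with coincidences between singlets and doublets. This clustering takes place inside $\mathcal H_1$, and comes in addition to the exact degeneracy between $\mathcal H_1$ and $\mathcal H_{-1}$.

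**Theorem 3.** *Fix $n\geq3$ and a corner satisfying (H). For an open and dense set of $L>0$ there is $\rho>0$ such that the following hold in $\Omega_L$.*

1. *In every sector, $\liminf_{E\to\infty}W_m(s;E)\ge\rho/2$ for all $s>0$.*
2. *For every $\sigma<1/2$, any two sectors share at least a fraction $\rho-o(1)$ of their levels below $E$, up to errors $E^{-\sigma}$.*

*In particular, the spacing distribution of each sector converges to no law that has a density.*

*Proof.* Theorem 1 supplies a free island. Apply the corollary with $d=1$. ∎

Statement 1 excludes the Poisson, GOE, GUE, Brody, Berry–Robnik and BRB laws, as well as the doublet formulas of [6,7]. These densities are bounded on $[0,1]$ uniformly in their parameters, so letting the fitted parameters depend on $E$ does not help. Statement 2 excludes a description of the sectors as independent stationary sequences, for which the shared fraction would tend to zero.

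We finally apply this to the two-parameter family of [6]. Fix the triangle, and use ellipses with semi-axes $(a_{\rm e},b_{\rm e})$ and $(2a_{\rm e},2b_{\rm e})$, joined tangentially. Fix any directions for their axes and any junction angle $\psi_*$ for which the circular corner satisfies (H). Every rational $\psi_*/\pi$ will do.

The quantities $r_2/r_1$ and $\omega$ depend only on $b_{\rm e}/a_{\rm e}$, and do so analytically. Hence (H) holds outside a discrete set of aspect ratios. Scaling $(a_{\rm e},b_{\rm e})$ in a fixed triangle is equivalent to varying $L$ with a fixed corner.

Therefore **a free island exists, and both statements of Theorem 3 hold, on an open and dense set of admissible $(a_{\rm e},b_{\rm e})$.** The same is true on an open and dense subset of the circular line $a_{\rm e}=b_{\rm e}$.

## IV. Conclusions and Perspectives

In the rounded triangle families considered here, ergodic tables form a nowhere dense set. On an open and dense set of parameters, both singlets and doublets cluster at high energy, and the two spectra share a positive fraction of their levels. The same holds for every rotational order $n\ge3$. Theorem 2 also applies to other tables, and gives explicit lower bounds once the type and volume of their islands are known.

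These results are asymptotic, and the islands of Theorem 1 are very small. They do not conflict with the finite-energy fits in [5,6], but they show that those fits cannot describe the semiclassical limit for generic parameters. They leave untouched the random matrix conjectures for truly ergodic tables. They also do not decide any single prescribed table, such as the one computed by LSS, or the nature of the motion outside the islands.

Several questions remain. We do not know whether the three values of $\omega$ excluded in (H) are real exceptions. We expect, but have not proved, that $E^{-\sigma}$ can be replaced by any negative power of $E$. Finally, Eq. (7) suggests a modified Berry–Robnik model in which each free island contributes the same sequence, twice, to every sector. Finding the continuous part of $p(s)$ in these billiards remains open.

## References

[1] M. V. Berry and M. Tabor, Proc. R. Soc. A **356**, 375 (1977).

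[2] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] M. V. Berry and M. Robnik, J. Phys. A **17**, 2413 (1984).

[4] B. Batistić and M. Robnik, J. Phys. A **43**, 215101 (2010).

[5] F. Leyvraz, C. Schmit and T. H. Seligman, J. Phys. A **29**, L575 (1996).

[6] T. Araújo Lima and R. B. do Carmo, arXiv:2301.04654 (2023).

[7] T. Araújo Lima, R. B. do Carmo, K. Terto and F. M. de Aguiar, Phys. Rev. E **104**, 064211 (2021).

[8] M. Orel and M. Robnik, arXiv:2603.03460 (2026).

[9] R. B. do Carmo and T. Araújo Lima, arXiv:2605.27693 (2026).

[10] P. Braun, F. Leyvraz and T. H. Seligman, arXiv:1101.5473 (2011).

[11] V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions*, with an addendum by A. I. Shnirelman (Springer, 1993).

[12] B. V. Chirikov and D. L. Shepelyansky, Phys. Rev. Lett. **74**, 518 (1995).

[13] O. Bohigas, S. Tomsovic and D. Ullmo, Phys. Rep. **223**, 43 (1993).

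[14] G. Popov and P. Topalov, arXiv:1602.03155 (2016).

[15] J. Asch and A. Knauf, arXiv:math-ph/9812006 (1998).

[16] B. Gutkin, arXiv:0704.3289 (2007).

[17] A. Hubacher, Commun. Math. Phys. **108**, 483 (1987).

[18] A. Clarke and R. Ramírez-Ros, arXiv:2309.09892 (2023).

[19] L. A. Bunimovich and A. Grigo, Commun. Math. Phys. **293**, 127 (2010).

[20] K. R. Meyer, Trans. Amer. Math. Soc. **149**, 95 (1970).

[21] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971), §§32–34.

[22] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).

[23] M. Hitrik and J. Sjöstrand, Ann. Henri Poincaré **5**, 1 (2004).

[24] J. Chazarain, C. R. Acad. Sci. Paris Sér. A **276**, 1213 (1973).
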